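\documentclass[10pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\textit{\roman*})}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathfrak U}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
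\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CGS}{\mathrm C_{\mathrm{GS}}}
\newcommand{\CH}{\mathrm{CH}_{\mathfrak U}}
\newcommand{\gs}{\mathfrak{gs}}

\begin{document}
\title{Deformation theory for diagrams of algebras\\ of arbitrary type and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be a diagram of algebras over an arbitrary operad or PROP in characteristic $0$, indexed by an arbitrary small category. We construct, by an explicit finite recursion, an L$_\infty$ algebra structure on the Gerstenhaber--Schack complex of $\A$ whose Maurer--Cartan elements and gauge equivalences are exactly the deformations of $\A$ and their isomorphisms. For associative algebras we include twists and construct an L$_\infty$ quasi-isomorphism to the Hochschild complex of the Grothendieck construction. The same method settles Markl's conjecture on resolutions of operads of diagrams: its weak form holds for all minimal models and all small categories, whereas its strict form fails for Lie algebras unless the category is free.
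\end{abstract}

\tableofcontents

\section{Introduction}

A space covered by affine charts is described by a diagram of algebras, with one algebra for each chart and one morphism for each inclusion. The type of algebra depends on what one wants to deform: commutative algebras for a scheme, Poisson algebras for a Poisson scheme, associative algebras for a category of coherent sheaves. The purpose of this paper is to give a single deformation--obstruction calculus for all types of algebras and all shapes of diagrams.

First-order deformations of a presheaf $\A$ of associative algebras on a small category $\U$ are described by the complex $\CGS^\bullet(\A)$ of Gerstenhaber and Schack \cite{GS}. To describe higher orders one needs an L$_\infty$ algebra structure on this complex. Dinh Van--Lowen \cite{DL} obtained one by homotopy transfer from the Hochschild complex of the Grothendieck construction. For $\U=(U\leftarrow W\rightarrow V)$, Barmeier--Frégier \cite{BF} gave a direct construction by higher derived brackets and proved that its Maurer--Cartan elements are the deformations of $\A$.

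For associative algebras the restriction on $\U$ was removed by Hawkins \cite{Ha}. Dinh Van--Hermans--Lowen \cite{DHL1,DHL2} went on to treat prestacks, Campos--Hermans \cite{CH} extended the brackets to an E$_2$ structure, and Barmeier--Wang \cite{BW} found smaller models for schemes. The comparison of the various L$_\infty$ structures on $\CGS^\bullet(\A)$ is left open in \cite[\S 1]{DHL2}.

Less is known for other types of algebras. There are \textsc{dg} Lie algebras defined through a cofibrant replacement of the diagram itself \cite{Hi,LM}. Frégier--Markl--Yau \cite{FMY} derive brackets on a cochain complex from a free resolution of the coloured operad of diagrams, provided such a resolution is at hand. Its shape was conjectured by Markl \cite[\S 6]{Ma1}, and Doubek \cite{Do1} proved a restricted version of the conjecture for Koszul operads generated in a single arity and degree.

In this paper we prove the following.
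\begin{enumerate}
\item For every PROP $\cP$ and every diagram $\A$ of $\cP$-algebras on any small category, $\CGS^\bullet(\A)$ carries an explicit L$_\infty$ structure controlling the deformations of $\A$ and their isomorphisms (Theorem \ref{main}). No Koszulness or finiteness is assumed, and operations may have several outputs, as they do for bialgebras. All structures given by formulae of the same kind are isomorphic (Proposition \ref{unique}).
\item For associative algebras the construction extends to the complex with twists, and the result is L$_\infty$ quasi-isomorphic to the Hochschild complex of the Grothendieck construction (Theorem \ref{comparison}). For presheaves, the direct approach thus agrees with the approach by homotopy transfer.
\item Markl's conjecture has a weak and a strict form, according to the ideal in which the higher terms of the differential are required to lie. The weak form always holds (Theorem \ref{weak}). The strict form can be achieved for all operads precisely when the indexing category is free (Theorem \ref{strict}).
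\end{enumerate}
Applications to schemes are given in \S\ref{geometry}. We do not treat positive characteristic, nor prestacks which are twisted before being deformed.

Our approach is to lift the differential of a resolution of $\cP$ to graphs labelled by faces of a simplex. This combines acyclic models with Wall's method of lifting a differential to a resolution \cite{Wa}. The monotonicity condition on the labels extends the one underlying Hawkins' quilts, and the passage from a differential to brackets is that of \cite{Ma2,MV}, phrased in terms of Voronov's derived brackets \cite{Vo}.

\section{The Gerstenhaber--Schack complex for a PROP}

Throughout, $\Bbbk$ is a field of characteristic $0$ and the Koszul sign rule is in force. The free PROP $\F(Y)$ on a graded $\mathfrak S$-bimodule $Y=\{Y(m,n)\}$ is spanned by directed graphs without directed cycles, possibly disconnected, with numbered inputs and outputs. A vertex with $n$ inputs and $m$ outputs is decorated by an element of $Y(m,n)$. We say that a vertex $w$ {\it feeds} $v$ if an output of $w$ is an input of $v$.

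Fix a PROP $\cP$ in vector spaces and a free resolution $(\F(X),\partial_0)$ of $\cP$, with $X=\bigoplus_{q\geq0}X_q$. One always exists, by successively killing cycles. We shall only use that $\mathrm H_0(\F(X))=\cP$, so that for an operad or properad one may take a resolution by trees or connected graphs. A $\cP$-algebra is then a vector space $A$ with operations $x_A\colon A^{\otimes n}\to A^{\otimes m}$, for $x\in X_0(m,n)$, satisfying the relations $\partial_0X_1$. A morphism is a linear map $\varphi\colon A\to A'$ with $\varphi^{\otimes m}x_A=x_{A'}\varphi^{\otimes n}$.

To deform the morphisms of a diagram we adjoin one generator; this is Merkulov's ``plus construction'' (see \cite[\S 4]{GY}). Let $Y=X\oplus\Bbbk\delta$, where $\delta$ has one input, one output and degree $-1$. For a unary operation $g$ write $g^{(n)}=\sum_i\id^{\otimes i-1}\otimes\, g\otimes\id^{\otimes n-i}$, and put
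\begin{equation}\label{plus}
\partial\delta=-\delta^2,\qquad \partial x=\partial_0x-[\delta,x],\qquad\text{where }[\delta,z]=\delta^{(m)}z-(-1)^{|z|}z\,\delta^{(n)}.
\end{equation}
Since $[\delta,-]$ is a derivation whose square is $[\delta^2,-]$, we have $\partial^2=0$ on $\F(Y)$.

A {\it diagram} is a functor $\A$ from $\U^{\mathrm{op}}$ to $\cP$-algebras. We write $A_U=\A(U)$ and call the maps $\A(u)$ {\it structure maps}.

\begin{definition}\label{gscomplex}
For $p\geq0$ and $q\geq1$, a cochain $a\in\mathrm C^{p,q}(\A)$ assigns to each simplex $\sigma=(U_0\xrightarrow{u_1}\dotsb\xrightarrow{u_p}U_p)$ equivariant linear maps
\[
a^\sigma\colon Y_{q-2}(m,n)\to\Hom(A_{U_p}^{\otimes n},A_{U_0}^{\otimes m}),
\]
which are zero if some $u_i$ is an identity. For a $p$-simplex $\sigma$ set
\[
(d_\Delta a)^\sigma(y)=\A(u_1)^{\otimes m}a^{\sigma_0}(y)+\sum_{0<i<p}(-1)^ia^{\sigma_i}(y)+(-1)^pa^{\sigma_p}(y)\A(u_p)^{\otimes n},
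\]
where $\sigma_i$ is the $i$th face. Define $(d_\cP a)^\sigma(y)$ as the following sum over all graphs in $\partial y$ and all their vertices $v$. Apply $a^\sigma$ at $v$. Let the vertices with a directed path to $v$ act on $A_{U_p}$ and the remaining ones on $A_{U_0}$, generators of non-zero degree acting by zero. Insert the structure map $A_{U_p}\to A_{U_0}$ wherever it is needed.

The {\it Gerstenhaber--Schack complex} $\CGS^\bullet(\A)$ is the total space, with $d_{\mathrm{GS}}=d_\Delta+(-1)^pd_\cP$ on $\mathrm C^{p,q}$.
\end{definition}

The identity $d_{\mathrm{GS}}^2=0$ will follow from Proposition \ref{unary}. For an operadic treatment of diagram cohomology see also \cite{Do2}.

\begin{remark}
For associative algebras $Y$ is the free $\mathfrak S$-module on elements $m_q$ of arity $q\geq1$ and degree $q-2$, with $m_1=\delta$ and
\begin{equation}\label{ainfty}
\partial m_q=-\sum_{r+s+t=q}(-1)^{r+st}\,m_{r+1+t}\circ_{r+1}m_s .
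\end{equation}
Then $d_\cP$ is the Hochschild differential, and $\CGS^\bullet(\A)$ is, up to signs, the reduced truncated complex used in \cite{BF}.
\end{remark}

\subsection{Deformations of diagrams}

Let $(B,\mathfrak m)$ be a commutative local Artin $\Bbbk$-algebra with residue field $\Bbbk$. A {\it deformation} of $\A$ over $B$ is a structure of a diagram of $\cP$-algebras in $B$-modules on the $A_U\otimes B$ which reduces to $\A$ modulo $\mathfrak m$. Isomorphisms of deformations are required to reduce to the identity. Formal deformations are obtained by passing to the limit.

An element $\alpha\in(\mathrm C^{0,2}\oplus\mathrm C^{1,1})\otimes\mathfrak m$ determines operations and maps
\begin{equation}\label{candidate}
x_{A_U}+\alpha^U(x)\quad(x\in X_0),\qquad\qquad \A(u)+\alpha^u(\delta).
\end{equation}
We look for brackets whose Maurer--Cartan equation says that these form a deformation.

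\section{L$_\infty$ algebras via derivations of PROPs}

As in \cite{BF}, we work with L$_\infty[1]$ algebras, whose brackets $\langle-,\dotsc,-\rangle$ are graded symmetric of degree $1$. For $\alpha$ of degree $0$ with nilpotent coefficients put
\[
Q(\alpha)=\sum_{n\geq1}\frac1{n!}\langle\alpha,\dotsc,\alpha\rangle .
\]
The Maurer--Cartan equation is $Q(\alpha)=0$. An element $g$ of degree $-1$ with nilpotent coefficients is a {\it gauge equivalence} from $\alpha_0$ to $\alpha_1$ if these are joined by a solution $\alpha_t$ of
\begin{equation}\label{gauge}
\dot\alpha_t=\sum_{n\geq0}\frac1{n!}\langle g,\alpha_t,\dotsc,\alpha_t\rangle .
\end{equation}
An L$_\infty$ morphism is a sequence of graded symmetric maps $\psi_n$ of degree $0$ such that $\psi(\alpha)=\sum_{n\geq1}\frac1{n!}\psi_n(\alpha,\dotsc,\alpha)$ satisfies
\begin{equation}\label{morphism}
Q'(\psi(\alpha))=\sum_{n\geq0}\frac1{n!}\psi_{n+1}(Q(\alpha),\alpha,\dotsc,\alpha)
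\end{equation}
for all $\alpha$ of degree $0$ with coefficients in the maximal ideal of a graded commutative local Artin algebra. By polarization this is the usual definition.

\subsection{Derived brackets}

\begin{theorem}[\cite{Vo}]\label{voronov}
Let $\mathfrak g$ be a graded Lie algebra and $P$ a projection onto an Abelian subalgebra $\mathfrak a$ whose kernel is a subalgebra. If $D\in\ker P$ has degree $1$ and $[D,D]=0$, then the brackets $P[\dotsc[D,a_1],\dotsc,a_n]$ make $\mathfrak a$ an L$_\infty[1]$ algebra.
\end{theorem}

Let $\End$ be the coloured PROP of all linear maps between tensor products of the $A_U$. Let $Z$ be a graded $\mathfrak S$-bimodule with the same colours, let $\mathfrak a^k$ be the space of equivariant maps $Z_k\to\End$, and fix $M\in\mathfrak a^0$. Adjoin $Z$ freely to $\End$ and complete with respect to the ideal $I$ generated by the elements $z-M(z)$. Call the result $\E$.

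Substituting $M(z)$ for $z$ gives a morphism $\ev_M\colon\E\to\End$, and similarly we have $\ev_{M+\alpha}$ for nilpotent $\alpha$. All derivations of $\E$ will be continuous and zero on $\End$, so that they are freely determined by their values on $Z$. In particular, we regard each $a\in\mathfrak a$ as a derivation.

\begin{lemma}\label{derived}
Let $D$ be a derivation of $\E$ lowering degrees by $1$, with $D^2=0$ and $\ev_MD=0$.
\begin{enumerate}
\item The brackets
\begin{equation}\label{brackets}
\langle a_1,\dotsc,a_n\rangle=(-1)^{|a_1|+\dotsb+|a_n|}\ev_M a_1\dotsm a_nD\big|_Z
\end{equation}
make $\mathfrak a$ an L$_\infty[1]$ algebra with $Q(\alpha)=\ev_{M+\alpha}D|_Z$.
\item Let $(Z',M',D')$ be a second set of such data. Let $\Psi\colon\E'\to\E$ be a continuous morphism fixing $\End$, with $\Psi D'=D\Psi$ and $\ev_M\Psi=\ev_{M'}$. Then the maps $\psi_n(a_1,\dotsc,a_n)=\ev_Ma_1\dotsm a_n\Psi|_{Z'}$ form an L$_\infty$ morphism $\mathfrak a\to\mathfrak a'$.
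\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak g^k$ consist of the derivations lowering degrees by $k$, and let $P\xi=\ev_M\xi|_Z$. The subalgebra $\mathfrak a$ is Abelian, because its elements send $Z$ to $\End$. If $P\xi=0$, then $\ev_M\xi$ vanishes on all of $\E$, so $\ker P$ is a subalgebra. Thus Theorem \ref{voronov} applies. On $Z$ we have $[\xi,a]=-(-1)^{|\xi||a|}a\xi$, so (\ref{brackets}) is $(-1)^n$ times the derived bracket. This rescaling preserves the Jacobi identities. The formula for $Q$ follows from Taylor's formula $\ev_Me^\alpha=\ev_{M+\alpha}$.

For ({\it ii}), Taylor's formula gives $\ev_{M'+\psi(\alpha)}=\ev_{M+\alpha}\Psi$. Moreover $\ev_{M+\alpha}D=\ev_{M+\alpha}Q(\alpha)$, as both sides are derivations along $\ev_{M+\alpha}$ which agree on $Z$. Hence, on $Z'$,
\[
Q'(\psi(\alpha))=\ev_{M+\alpha}\Psi D'=\ev_{M+\alpha}D\Psi=\ev_Me^\alpha Q(\alpha)\Psi,
\]
which is (\ref{morphism}).
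\end{proof}

\section{An explicit L$_\infty$ algebra structure for arbitrary diagrams}\label{construction}

We first work on the standard simplices, independently of $\U$ and $\A$. Up to and including Proposition \ref{recursion}, $\partial$ may be any differential on any free graded PROP $\F(Y)$.

\subsection{Monotone graphs}

Let $N[p]$ be the normalized chain complex of the $p$-simplex. It has as a basis the non-empty subsets $\tau\subset[p]=\{0,\dotsc,p\}$. Put $\F_p=\F(N[p]\otimes Y)$ and $y_\tau=\tau\otimes y$, so that each vertex $v$ of a graph now also carries a {\it label} $\tau_v$. Order-preserving maps $[p]\to[p']$ induce morphisms $\F_p\to\F_{p'}$, and $\F_0=\F(Y)$.

The PROP $\F_p$ is bigraded by the {\it simplicial degree} $\sum_v\dim\tau_v$ and by the degree coming from $Y$. The simplicial boundary defines a differential $d$ of bidegree $(-1,0)$.

\begin{definition}
A labelled graph is {\it monotone} if $\max\tau_v\leq\min\tau_w$ whenever $w$ feeds $v$. The monotone graphs span a subcomplex $\K_p\subset\F_p$.
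\end{definition}

On $N[p]$ let $c(\tau)=\{0\}\cup\tau$ if $0\notin\tau$, and $c(\tau)=0$ otherwise. Let $\pi$ be induced by the constant map with value $0$, both on $N[p]$ and on $\F_p$. Then $dc+cd=\id-\pi$, and $\pi$ vanishes in positive simplicial degrees.

Call an ordering $v_1,\dotsc,v_r$ of the vertices of a graph {\it compatible} if $v$ precedes $w$ whenever $w$ feeds $v$. Given such an ordering, apply the operator
\begin{equation}\label{homotopy}
\sum_{i=1}^r\pi^{\otimes i-1}\otimes c\otimes\id^{\otimes r-i}
\end{equation}
to the labels. The average over all compatible orderings is invariant under isomorphisms of graphs and so defines a map $h\colon\F_p\to\F_p$.

\begin{lemma}\label{contraction}
We have $dh+hd=\id-\pi$. The map $h$ preserves $\K_p$ and commutes with the maps induced by surjections $[p]\to[p-1]$.
\end{lemma}

\begin{proof}
The first identity holds for each operator (\ref{homotopy}) by telescoping. Surjections fix $0$ and hence commute with $c$ and $\pi$. Finally, apply the $i$th term of (\ref{homotopy}) to a monotone graph in which $v_l$ feeds $v_k$, so that $k<l$. If $k<i$, the new label of $v_k$ is $\{0\}$. If $k\geq i$, neither $\max\tau_{v_k}$ nor $\tau_{v_l}$ changes. In both cases the required inequality holds.
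\end{proof}

\subsection{Lifting the differential}

A {\it natural derivation} is a family of derivations $\xi$ of the $\F_p$ commuting with all order-preserving maps. To give one is to give equivariant maps $y\mapsto\xi y_{[p]}\in\F_p$ whose values are killed by all surjections $[p]\to[p-1]$.

We call $\xi$ {\it monotone} if $\xi y_{[p]}\in\K_p$ for all $y$ and $p$. It then preserves $\K_p$, since it replaces a vertex labelled $\tau$ by monotone graphs labelled by subsets of $\tau$.

\begin{definition}
A {\it lift} of $\partial$ is a formal sum $D=\sum_{j\geq0}D_j$ of natural monotone derivations of bidegrees $(j-1,-j)$ such that $D_0=d$, $D|_{\F_0}=\partial$ and $D^2=0$.
\end{definition}

\begin{proposition}\label{recursion}
Write $R_j=\sum_{0<i<j}D_iD_{j-i}$. The conditions $D_0=d$ and $D|_{\F_0}=\partial$, together with the recursion
\begin{equation}\label{formula}
D_jy_{[p]}=-h\big(D_jd\,y_{[p]}+R_jy_{[p]}\big)\qquad(j,p\geq1),
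\end{equation}
define a lift of $\partial$.
\end{proposition}

\begin{proof}
We construct $D_j$ and prove
\begin{equation}\label{square}
dD_j+D_jd+R_j=0
\end{equation}
by induction on $j$. Being half a sum of commutators, $R_j$ is a natural monotone derivation. It commutes with $d$, since the earlier equations give
\begin{equation}\label{bianchi}
dR_j-R_jd=\sum_{0<i<j}(D_iR_{j-i}-R_iD_{j-i})=0 .
\end{equation}

It suffices to check (\ref{square}) on the generators $y_{[p]}$, and we use a second induction on $p$. For $p=0$ it follows from $\partial^2=0$. For $p\geq1$ the element $z=D_jd\,y_{[p]}+R_jy_{[p]}$ is already defined and lies in $\K_p$. By (\ref{square}) for the faces,
\[
dz=-(D_jd+R_j)d\,y_{[p]}+R_jd\,y_{[p]}=0 .
\]
The simplicial degree of $z$ is $p+j-2$. It is zero only for $p=j=1$, in which case $z$ is the difference of two copies of $\partial y$, labelled by $\{1\}$ and by $\{0\}$. Thus $\pi z=0$ in all cases, and $z=dhz$. This is (\ref{square}).

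The value $-hz$ lies in $\K_p$ and has the correct bidegree. For a surjection $s\colon[p]\to[p-1]$ we have $s_*y_{[p]}=0$. Hence $s_*z=0$ by the naturality already established, and $s_*hz=hs_*z=0$.
\end{proof}

We call this the {\it canonical lift}, and return to the differential (\ref{plus}).

Give $\delta$ weight $0$. By induction on the degree, say that $x\in X(m,n)$ has {\it weight} $\leq w$ if $w>m+n$ and $\partial_0x$ is a sum of graphs whose vertices have total weight $\leq w$. This is an exhaustive filtration of $X$ by $\mathfrak S$-bimodules. A lift is {\it bounded} if it does not increase total weight. The canonical lift is bounded, since none of $\partial$, $d$ and $h$ increases weight.

\begin{lemma}\label{finite}
A graph in $\K_p$ with $n$ inputs and weight $\leq w$ has simplicial degree at most $p(w+n)$. In particular, $Dy_{[p]}$ is a finite sum for every bounded lift $D$.
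\end{lemma}

\begin{proof}
Each maximal string of $\delta$'s begins at an input of the graph or at an output of a vertex decorated by $X$. The vertices are therefore covered by at most $w+n$ directed paths. Along each path the dimensions of the labels add up to at most $p$.
\end{proof}

The terms entering the Maurer--Cartan equation have a closed form. Put $\varphi_{ij}=\id+\delta_{ij}$, and for $z\in\F_p(m,n)$ put $Tz=(-1)^{|z|}z\,\delta_p^{(n)}-\delta_0^{(m)}z$.

\begin{lemma}\label{low}
For $x\in X_0(m,n)$ the canonical lift satisfies
\begin{align*}
D\delta_{01}&=T\varphi_{01},\\
Dx_{01}&=\varphi_{01}^{\otimes m}x_1-x_0\,\varphi_{01}^{\otimes n}+Tx_{01},\\
D\delta_{012}&=\varphi_{01}\varphi_{12}-\varphi_{02}+T\delta_{012}.
\end{align*}
\end{lemma}

\begin{proof}
Define a derivation $D'$ on these generators and their faces by the right-hand sides, and by $\partial$ on generators labelled by points. Its linear part is $d$. From $D'\delta_i=-\delta_i^2$ we get $D'T+TD'=T^2$, whence $D'^2\delta_{01}=0$. The other two formulae have the form $D'z=r+Tz$. The Leibniz rule gives $D'r=Tr$, because the intermediate $\delta_i$ cancel. Hence $D'^2z=Tr+T^2z-T(r+Tz)=0$.

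We show $D_jz=D'_jz$ by induction on $j\geq1$ and then on the dimension $p\geq1$ of the label of $z$. By (\ref{square}) the difference $e$ is a $d$-cycle of simplicial degree $p+j-1>0$, so $e=dhe$. Now $he$ is a sum of connected monotone graphs with $j+1$ vertices and simplicial degree $p+j$. For $z=\delta_{01}$ or $\delta_{012}$ these are strings, whose simplicial degree is at most $p$. For $z=x_{01}$ every vertex would have to be labelled $\{0,1\}$, which is impossible for two adjacent vertices. So $he=0$.
\end{proof}

\subsection{The brackets}

Now let $\A$ be a diagram over $\U$. Let $Z$ consist of one copy $\{y_\sigma\}$ of $Y$ for each non-degenerate simplex $\sigma=(U_0\to\dotsb\to U_p)$. Here $y_\sigma$ has degree $|y|+p$, inputs of colour $U_p$ and outputs of colour $U_0$. Put $y_\sigma=0$ for degenerate $\sigma$. Then $\mathfrak a^k=\CGS^{k+2}(\A)$. Let $M$ send $x_U$ to $x_{A_U}$ for $x\in X_0$, and all other generators to zero.

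Each $p$-simplex $\sigma$ defines a linear map $\sigma_*\colon\K_p\to\E$. It replaces a vertex $y_\tau$ by $y_{\sigma|\tau}$, and on an edge from $w$ to $v$ it inserts the structure map
\[
A_{U_{\min\tau_w}}\to A_{U_{\max\tau_v}},
\]
which exists by monotonicity. For this purpose the inputs of the graph count as labelled $\{p\}$ and its outputs as labelled $\{0\}$. For a bounded lift $D$, define a derivation of $\E$ by
\begin{equation}\label{transport}
Dy_\sigma=\sigma_*Dy_{[p]} .
\end{equation}

\begin{lemma}\label{data}
This derivation satisfies $D^2=0$ and $\ev_MD=0$.
\end{lemma}

\begin{proof}
For degenerate $\sigma$ the map $\sigma_*$ factors through a surjection $[p]\to[p-1]$, so (\ref{transport}) holds for all $\sigma$. Naturality of $D$ and functoriality of $\A$ then give $D\sigma_*=\sigma_*D$ on $\K_p$, whence $D^2=0$.

The map $\ev_M\sigma_*$ kills graphs of positive simplicial degree. This leaves only $D_1y_{[0]}=\partial y$ and $d\,y_{[1]}=y_1-y_0$. The first is killed because the $A_U$ are $\cP$-algebras, the second because the structure maps are morphisms.
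\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $\cP$ be any PROP, $\U$ any small category and $\A$ a diagram of $\cP$-algebras over $\U$. Let $D$ be the canonical lift \textup{(\ref{formula})}. The finite sums
\[
\langle a_1,\dotsc,a_k\rangle^\sigma(y)=(-1)^{|a_1|+\dotsb+|a_k|}\ev_M a_1\dotsm a_k\,\sigma_*Dy_{[p]}
\]
define an L$_\infty[1]$ algebra structure on $\CGS^{\bullet+2}(\A)$. For every $(B,\mathfrak m)$ it has the following properties.
\begin{enumerate}
\item An element $\alpha\in\CGS^2(\A)\otimes\mathfrak m$ is a Maurer--Cartan element if and only if \textup{(\ref{candidate})} is a deformation of $\A$.
\item The map $g\mapsto e^g$ is a bijection from the gauge equivalences between two Maurer--Cartan elements to the isomorphisms between the corresponding deformations.
\end{enumerate}
\end{theorem}

In words, a bracket is computed by placing $a_1,\dotsc,a_k$ at distinct vertices of the graphs in $Dy_{[p]}$, the operations of $\A$ at the other vertices, and the structure maps on the edges.

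\begin{proof}
Lemmas \ref{derived} and \ref{data} give the L$_\infty[1]$ structure. Its Maurer--Cartan equation says that $\ev_{M+\alpha}D$ vanishes on the generators of degree $1$. Note that $\ev_{M+\alpha}$ kills all generators of non-zero degree, in particular the $\delta_U$. There are three kinds of generators of degree $1$, and (\ref{plus}) and Lemma \ref{low} give the following conditions on (\ref{candidate}).
\begin{itemize}
\item For $x_U$ with $x\in X_1$: the deformed operations satisfy the relation $\partial_0x$.
\item For $x_u$ with $x\in X_0$: the deformed map associated to $u$ commutes with $x$.
\item For $\delta_\sigma$ with $\sigma$ a $2$-simplex: the deformed maps respect composition.
\end{itemize}
Identity morphisms are not deformed, so the conditions involving them hold automatically. This proves ({\it i}).

An element of degree $-1$ is a family $g_U\in\Hom(A_U,A_U)\otimes\mathfrak m$, and the right-hand side of (\ref{gauge}) is $-\ev_{M+\alpha_t}gD$. By (\ref{plus}) and the first formula of Lemma \ref{low}, the deformed operations $x_t$ on $A_U$ and maps $\varphi_t\colon A_{U_1}\otimes B\to A_{U_0}\otimes B$ evolve by
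\[
\dot x_t=g_U^{(m)}x_t-x_t\,g_U^{(n)},\qquad\dot\varphi_t=g_{U_0}\varphi_t-\varphi_t\,g_{U_1}.
\]
The solution is transport of structure along $e^{tg}$. Every $B$-linear automorphism of $A_U\otimes B$ reducing to the identity is uniquely of the form $e^{g_U}$, which proves ({\it ii}).
\end{proof}

\begin{proposition}\label{unary}
For any bounded lift the unary bracket is $\langle a\rangle=(-1)^{|a|}d_{\mathrm{GS}}\,a$.
\end{proposition}

\begin{proof}
A graph in $D_jy_{[p]}$ contributes only if all vertices other than the vertex $v$ carrying $a$ are labelled by points. Then $\dim\tau_v=p+j-1$, so $j\leq1$. The term $j=0$ gives $d_\Delta a$.

Let $j=1$, so that $\tau_v=[p]$. The vertices with a directed path to $v$ are labelled $\{p\}$. Move the labels of the remaining vertices $w\neq v$ to $\{0\}$, one at a time in a compatible order. At each step all outputs of $w$ carry the same structure map, and this map is a morphism, so the value of the graph does not change. The contribution is therefore the one described in Definition \ref{gscomplex}.

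It remains to find the coefficients. Let $\varepsilon$ send a labelled graph to the sum, over its vertices $v$, of $\tau_v\otimes(\text{the $Y$-decorated graph marked at }v)$, the augmentation being applied to all other labels. This map commutes with $d$. Thus $e(\tau)=\varepsilon D_1y_\tau$ satisfies $de(\tau)=-e(d\tau)$. For a point, $e(\tau)=\tau\otimes(\partial y)^\bullet$, where $(\partial y)^\bullet$ is the sum of all markings of $\partial y$. Since $d$ is injective on $\Bbbk\cdot[p]$ for $p\geq1$, induction gives $e([p])=(-1)^p[p]\otimes(\partial y)^\bullet$. Hence the term $j=1$ is $(-1)^pd_\cP a$.
\end{proof}

\begin{definition}
Following \cite{BF}, we write $\gs(\A)$ for the L$_\infty[1]$ algebra of Theorem \ref{main}.
\end{definition}

\begin{proposition}\label{unique}
The structures on $\CGS^{\bullet+2}(\A)$ defined by any two bounded lifts are related by an L$_\infty$ isomorphism whose linear term is the identity.
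\end{proposition}

\begin{proof}
Suppose that the lifts $D$ and $D'$ agree below their $j$th components. By (\ref{square}), $E=D'_j-D_j$ anticommutes with $d$, and it vanishes on $\F_0$. Put
\[
\theta_jy_{[0]}=0,\qquad\theta_jy_{[p]}=h(Ey_{[p]}+\theta_jd\,y_{[p]}).
\]
Inductively, the argument of $h$ is a cycle of positive simplicial degree which is killed by surjections. So $\theta_j$ is a natural monotone derivation of bidegree $(j,-j)$, it does not increase weight, and $d\theta_j-\theta_jd=E$. Therefore $e^{\theta_j}D'e^{-\theta_j}$ is a bounded lift agreeing with $D$ up to and including the $j$th component.

Iterating, we obtain $\Theta=\dotsm e^{\theta_2}e^{\theta_1}$ with $\Theta D'=D\Theta$. By Lemma \ref{finite} it is a finite sum on each generator. Transport $\Theta$ to $\E$ as in (\ref{transport}). Every graph in $\Theta y_{[p]}-y_{[p]}$ has simplicial degree greater than $p$, and so has at least two labels of positive dimension. Thus $\Theta y_\sigma\equiv y_\sigma$ modulo $I^2$, and Lemma \ref{derived}\,({\it ii}) applies.
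\end{proof}

\begin{remark}
For $\U=(U\leftarrow W\rightarrow V)$ only $p\leq1$ occurs. For associative algebras the argument of Lemma \ref{low} shows that $D$ on $\F_1$ is the usual differential describing two A$_\infty$ algebras and a morphism with linear term $\varphi_{01}$. Up to sign conventions one recovers the brackets of \cite{BF}.
\end{remark}

\subsection{Obstruction theory}

Let $\alpha=\sum_{0<i<k}\alpha_i\epsilon^i$ describe a deformation over $\Bbbk[\epsilon]/(\epsilon^k)$. By the Jacobi identities and Proposition \ref{unary},
\[
o_k=\sum_{n\geq2}\frac1{n!}\sum_{i_1+\dotsb+i_n=k}\langle\alpha_{i_1},\dotsc,\alpha_{i_n}\rangle
\]
is a $3$-cocycle. By Theorem \ref{main}, the extensions of $\alpha$ to the next order are the solutions of $d_{\mathrm{GS}}\alpha_k=-o_k$. One exists precisely when the class of $o_k$ in $\mathrm H^3_{\mathrm{GS}}(\A)$ vanishes.

\section{Twists and the Hochschild complex}

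In this section $\A$ is a diagram of unital associative algebras and unital morphisms. Enlarge $Y$ by a generator $m_0$ of arity $0$ and degree $-2$, and allow $q=0$ and $s=0$ in (\ref{ainfty}). This is the differential for curved A$_\infty$ algebras. Definition \ref{gscomplex} now gives the full reduced Gerstenhaber--Schack complex, including the row $q=0$ containing the twists.

A lift is {\it planar} if each $D_j(m_q)_{[p]}$ is a sum of planar trees, that is, of operadic composites without permutations. The canonical lift is planar. For degree reasons these trees have $j+1$ vertices. In a tree with $q$ leaves, the number of binary vertices is at most $q-1$ plus the number of nullary ones. The number of non-binary vertices therefore tends to infinity with $j$, and (\ref{transport}) converges in $\E$.

The proofs of Lemma \ref{data} and Proposition \ref{unary} apply unchanged. Each planar lift thus defines an L$_\infty[1]$ algebra $\gs^{\mathrm{tw}}(\A)$ on the full complex.

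The Grothendieck construction of $\A$ has a copy $A_Uu$ of $A_U$ for each $u\colon U\to V$, with product $(au)(bv)=(a\cdot\A(u)b)(v\circ u)$. Its $\U$-graded Hochschild complex is
\[
\CH^n(\A)=\prod_{U_0\to\dotsb\to U_n}\Hom(A_{U_0}\otimes\dotsb\otimes A_{U_{n-1}},A_{U_0}),
\]
where degenerate simplices are included (see \cite{GS,DL}).

This complex also arises from Lemma \ref{derived}. For each $n$-simplex $\sigma$ take a generator $\widetilde m_\sigma$ of degree $n-2$, with the colours just displayed, and set
\begin{equation}\label{graded}
\widetilde\partial\widetilde m_\sigma=-\sum_{r+s+t=n}(-1)^{r+st}\,\widetilde m_{\sigma(0,\dotsc,r,r+s,\dotsc,n)}\circ_{r+1}\widetilde m_{\sigma(r,\dotsc,r+s)}.
\end{equation}
Let $\widetilde M$ be the product above. Since $\widetilde\partial$ is quadratic, there are only two non-zero brackets. They are the shifted Hochschild differential and Gerstenhaber bracket.

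\begin{theorem}\label{comparison}
For every planar lift there is an L$_\infty$ quasi-isomorphism
\[
\psi\colon\gs^{\mathrm{tw}}(\A)\to\CH^{\bullet+2}(\A),
\]
given by formulae independent of $\U$ and $\A$. In particular, $\gs^{\mathrm{tw}}(\A)$ is L$_\infty$ quasi-isomorphic to any structure obtained from $\CH^\bullet(\A)$ by homotopy transfer.
\end{theorem}

On cohomology, this is the comparison theorem of \cite{GS,LV2}.

\begin{proof}
{\bf Construction of $\psi$.} Let $\mathcal H_n$ be the free operad on symbols $\widetilde m_\tau$, for all order-preserving maps $\tau\colon[k]\to[n]$, with differential (\ref{graded}). Complete $\F_n$ with respect to the number of vertices. A natural family of morphisms $\Psi\colon\mathcal H_n\to\F_n$ is freely determined by the elements $\Psi\widetilde m_{[n]}$.

Call a monotone planar tree in $\F_n$ with $n$ leaves {\it adapted} if, for each $i$, the vertex carrying the $i$th leaf has its label in $\{0,\dotsc,i-1\}$. Both $h$ and the $D_j$ preserve the span of adapted trees. If all $\Psi\widetilde m_{[k]}$ are adapted, so is $\Psi\widetilde\partial\widetilde m_{[n]}$. Indeed, in (\ref{graded}) a tree with labels $\geq r$ is grafted to a vertex with label $\leq r$, and the conditions on the other leaves carry over.

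We construct adapted values with $D\Psi=\Psi\widetilde\partial$, starting from $\Psi\widetilde m_{[n]}=(m_n)_{\{0\}}$. Put $E=D\Psi-\Psi\widetilde\partial$, and suppose that all trees in all $E\widetilde m_{[n]}$ have at least $j+1$ vertices. This holds initially for $j=1$. Let $e_n$ be the component with exactly $j+1$ vertices; it has simplicial degree $j-1$.

We have $DE=-E\widetilde\partial$. Since $E$ is a derivation along $\Psi$ and $\widetilde\partial$ is quadratic, the trees in $E\widetilde\partial\widetilde m_{[n]}$ have at least $j+2$ vertices. Hence $de_n=0$. Also $\pi e_n=0$: for $j>1$ this holds for degree reasons, and for $j=1$ because (\ref{graded}) becomes (\ref{ainfty}) when the simplices are forgotten. Subtracting $he_n$ from $\Psi\widetilde m_{[n]}$, for all $n$, therefore replaces $j$ by $j+1$. In the limit $E=0$.

An $n$-simplex $\sigma$ maps adapted trees to $\E$ in the same way as $\sigma_*$, except that the $i$th leaf is given the colour $U_{i-1}$. Send $\widetilde m_\sigma$ to the image of $\Psi\widetilde m_{[n]}$. This converges by the above count of non-binary vertices, and it commutes with the differentials by functoriality of $\A$. Only the initial term has simplicial degree $0$, so $\ev_M\Psi=\ev_{\widetilde M}$. Lemma \ref{derived}\,({\it ii}) now gives $\psi$.

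\medskip\noindent
{\bf The linear term.} Both complexes may be formed with coefficients in an $\A$-bimodule $\mathbb M$. They are then subcomplexes of the complexes of the square-zero extension $\A\oplus\mathbb M$, consisting of the cochains with values in $\mathbb M$ which vanish when an argument lies in $\mathbb M$. Each term of $\psi_1(a)$ is built from products, structure maps and one copy of $a$. So $\psi_1$ restricts to a chain map
\[
\CGS^\bullet(\A,\mathbb M)\to\CH^\bullet(\A,\mathbb M),
\]
which is natural in $\mathbb M$ and is the identity in degree $0$.

In each degree these functors of $\mathbb M$ are exact. They are represented by the projective bimodules
\begin{align*}
S_n(U)&=\bigoplus_{p+q=n}\ \bigoplus_{U\to U_0\to\dotsb\to U_p}A_U\otimes A_{U_p}^{\otimes q}\otimes A_U,\\
L_n(U)&=\bigoplus_{U\to U_0\to\dotsb\to U_n}A_U\otimes A_{U_0}\otimes\dotsb\otimes A_{U_{n-1}}\otimes A_U,
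\end{align*}
where $U_0\to\dotsb\to U_p$ is non-degenerate in the first line. Multiplication gives an augmentation $S_0=L_0\to\A$, and we claim that both complexes are resolutions.

For $S(U)$, prefixing $\id_U$ to a string is an extra degeneracy in the simplicial direction. It reduces $S(U)$ to the bar resolution of $A_U$. For $L(U)$, the $i$th face omits $U_i$ and multiplies two adjacent factors after applying the structure map. Prefixing $\id_U$ to the string and $1$ to the tensor is an extra degeneracy, which proves the claim.

By the Yoneda lemma $\psi_1$ is induced by a chain map $L\to S$ which is the identity in degree $0$. It lifts $\id_\A$ between projective resolutions and is thus a homotopy equivalence. Now take $\mathbb M=\A$.
\end{proof}

\begin{remark}
The brackets of \cite{Ha} come from a morphism from the L$_\infty$ operad to the operad of quilts, followed by twisting with the multiplication. Quilts act on reduced cochains through monotonically labelled planar trees. Up to conventions for signs and variance, Hawkins' structure is thus among those covered by Theorem \ref{comparison}.
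\end{remark}

\section{Resolutions of the operad of diagrams}

For operads one can replace the nerve by any free resolution of the category and resolve the operad of diagrams itself. We use the setting of \cite{Ma1,Do1}, with covariant diagrams on a small category $\cC$. In this section $\F$ denotes the free (coloured) operad.

Let $\cP$ be a \textsc{dg} operad with a minimal model $(\F(X),\partial)$. Thus $X$ is concentrated in arities $\geq2$, and $\partial x$ is a sum of trees with at least two vertices. The coloured operad $\cP_\cC$ of $\cC$-diagrams has components $\cP(n)\otimes\bigotimes_{i=1}^n\Bbbk\cC(a_i,b)$.

Let $(\Omega,d)\to\Bbbk\cC$ be a resolution by the free linear category on a graded quiver $F=F_{\geq0}$, where $F_0$ has a basis of morphisms of $\cC$. Choose {\it polarizations}. These are chain maps
\[
\Delta_n\colon\Omega(a,b)\to(\Omega(a,b)^{\otimes n})^{\mathfrak S_n}
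\]
which respect composition and identities and send each basis element $f\in F_0$ to $f^{\otimes n}$. They exist by induction on the degree, using the Künneth formula and averaging \cite[\S 3.2]{Do1}.

Let $\cD$ be the free coloured operad on $F$ and on elements $x_a$ and $x_f$, for $x\in X(n)$, objects $a$ and $f\in F(a,b)$. Here $x_a$ is a copy of $x$ of colour $a$, while $x_f$ has inputs $a$, output $b$ and degree $|x|+|f|+1$. We refer to both as {\it $X$-vertices}. For $r\in\Omega(a,b)$ put
\[
[x,r]=x_b\,\Delta_nr-(-1)^{|x||r|}r\,x_a,
\]
and define $x_r$ by $x_{\id}=0$ and $x_{rs}=x_r\Delta_ns+(-1)^{|r|(|x|+1)}r\,x_s$. Extend $d$ to $\cD$ by
\[
dx_a=0,\qquad dx_f=[x,f]-(-1)^{|x|}x_{df}.
\]
Since $[x,rs]=[x,r]\Delta_ns+(-1)^{|x||r|}r[x,s]$, the last formula holds with any $r\in\Omega$ in place of $f$. As $d[x,r]=(-1)^{|x|}[x,dr]$, it follows that $d^2=0$.

Markl's conjecture predicts a resolution $(\cD,D)\to\cP_\cC$ with
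\begin{equation}\label{shape}
Df=df,\qquad Dx_a=(\partial x)_a,\qquad Dx_f=dx_f+\omega(x,f),
\end{equation}
where the {\it tail} $\omega(x,f)$ involves only generators of arity less than that of $x$ and lies in a prescribed ideal. We consider two forms of the conjecture.
\begin{itemize}
\item In the {\it strict form} the tails lie in the ideal $J$ generated by the $x_f$. This is the condition imposed for a single arrow in \cite[Thm.~7]{Ma1}.
\item In the {\it weak form} they lie in the ideal $J'$ generated by the $x_f$ and $F_{\geq1}$. This is the form proved in \cite{Do1} for Koszul operads generated in one arity and degree.
\end{itemize}

Let $\cQ\subset\cD$ be spanned by the trees without vertices $x_f$ in which all morphisms of $\Omega$ sit at the leaves. It is a subcomplex for $d$, with components $\F(X)(n)\otimes\bigotimes_i\Omega(a_i,b)$. The next lemma extends Markl's computation for a single arrow \cite[\S 2]{Ma1}.

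\begin{lemma}\label{normal}
We have $\cD=\cQ\oplus(J+dJ)$, and the ideal $J+dJ$ is acyclic for $d$. Consequently the projection $\gamma\colon(\cD,d)\to(\F(X)_\cC,0)$, which kills $J'$, is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Grade $\cD$ by the number $k$ of vertices $x_f$. Let $d'$ be the derivation with $d'x_f=[x,f]$ which kills the other generators. Then $d'$ lowers $k$ by $1$ and $d-d'$ preserves $k$. Both preserve the tree $T$ formed by the $X$-vertices and the colours of its leaves. Let $\cD_T(b)$ be the corresponding summand with output colour $b$.

We show by induction on $T$ that $(\cQ,0)\to(\cD,d')$ is a quasi-isomorphism. If $T$ has no vertices, the two sides agree. Otherwise let $T_1,\dotsc,T_n$ be the subtrees at the root. Then $N(b)=X(n)\otimes\bigotimes_i\cD_{T_i}(b)$ is an $\Omega$-module through $\Delta_n$, and $\cD_T$ is the cone of
\[
\Omega\otimes F\otimes N\to\Omega\otimes N,\qquad r\otimes f\otimes\nu\mapsto r\otimes f\nu-rf\otimes\nu,
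\]
with tensor products taken over the set of objects. Because $\Omega$ is free on $F$, this map is injective, and the action identifies its cokernel with $N$. So the inclusion $N\to\cD_T$ is a quasi-isomorphism, and the Künneth formula completes the induction.

It follows that $J+d'J=J+dJ$ is a complement of $\cQ$ and is acyclic for $d'$. The filtration by $k$ is finite for each $T$, so it is also acyclic for $d$. Finally, $\gamma|_\cQ$ is a quasi-isomorphism by the Künneth formula.
\end{proof}

\begin{theorem}\label{weak}
The weak form of Markl's conjecture holds for every minimal model, every small category, and every choice of $\Omega$ and of polarizations. That is, there is a differential \textup{(\ref{shape})} with tails in $J'$ for which $(\cD,D)\to\cP_\cC$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Give $x_a$, $f$ and $x_f$ the {\it syzygy degrees} $0$, $|f|$ and $|f|+1$. The part of positive syzygy degree is $J'$.

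We construct $D=d+D_1+D_2+\dotsb$, where $D_j$ raises the syzygy degree by $j-1$ and the number of $X$-vertices by at least $j$. Its values on $f$ and $x_a$ are prescribed by (\ref{shape}) and satisfy (\ref{square}). We define $D_jx_f$ by induction on $j$ and then on $|f|$.

The element $z=D_jd\,x_f+R_jx_f$ is already defined, since $dx_f$ contains $x_g$ only for $|g|<|f|$. By (\ref{bianchi}) and the induction hypothesis it is a $d$-cycle, as in Proposition \ref{recursion}. Its syzygy degree is $|f|+j-1$. If this is positive, then $\gamma z=0$. Otherwise $j=1$ and we may take $f$ in the basis of $F_0$. Then $z=(\partial x)_bf^{\otimes n}-f(\partial x)_a$, and again $\gamma z=0$.

By Lemma \ref{normal} we can solve $dD_jx_f=-z$. We choose the solution homogeneous, linear in $x$ and $f$, and equivariant by averaging. As $d$ preserves the number of $X$-vertices, we may choose it to have at least $j+1$ of them.

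A tree with $n$ leaves has at most $n-1$ $X$-vertices, so $\omega(x,f)=\sum_{j\geq1}D_jx_f$ is a finite sum. Its trees have at least two $X$-vertices, all of which therefore have arity less than $n$. Their syzygy degrees $|f|+j$ are positive, so $\omega(x,f)\in J'$.

Thus $\gamma\colon(\cD,D)\to(\F(X),\partial)_\cC$ is a chain map. The filtration by the number of $X$-vertices is finite in each arity, and the associated graded map is the quasi-isomorphism of Lemma \ref{normal}. Finally, $\F(X)_\cC\to\cP_\cC$ is a quasi-isomorphism by the description of the components.
\end{proof}

\begin{theorem}\label{strict}
For a small category $\cC$ the following are equivalent.
\begin{enumerate}
\item For some $\Omega$ and some polarizations, the strict form of the conjecture holds for all minimal models.
\item For some $\Omega$ and some polarizations, there is a differential \textup{(\ref{shape})} with tails in $J$ for the minimal model of the Lie operad.
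\item $\cC$ is the free category on a quiver.
\end{enumerate}
In particular, the strict form fails for commutative squares of Lie algebras.
\end{theorem}

\begin{proof}
If $\cC$ is free, take $F=F_0$. Then $J=J'$, and ({\it i}) follows from Theorem \ref{weak}. Clearly ({\it i}) implies ({\it ii}).

Assume ({\it ii}), and let $\rho\colon\cD\to\cQ$ be the projection with kernel $J+dJ$. As the tails lie in $J$, the Leibniz rule gives $\rho DJ=0$. Let $\ell\in X(2)$ be the bracket, and let $\lambda\in X(3)$ be the generator whose boundary is the Jacobiator. For $f\in F(a,b)$ we have $D\lambda_f\equiv[\lambda,f]$ modulo $J$, and $d[\lambda,f]\in\ker\rho$. Therefore
\[
0=\rho D^2\lambda_f=\rho D[\lambda,f]=\rho\big((\partial\lambda)_b\,\Delta_3f-f\,(\partial\lambda)_a\big).
\]
Modulo $\ker\rho$ we have $r\ell_a=\ell_b\Delta_2r$ for all $r\in\Omega(a,b)$. The three trees of the Jacobiator are linearly independent, and the coefficient of $\ell\circ_1\ell$ gives
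\[
\Delta_3f=(\Delta_2\otimes\id)\Delta_2f .
\]
Both sides respect composition, so this holds on all of $\Omega$. Since $\Delta_2$ and $\Delta_3$ are symmetric, $\Delta_2$ is cocommutative and coassociative. The graded dual of $\Omega(a,b)$ is thus a commutative \textsc{dg} algebra.

The paths in the basis of $F_0$ form a basis of $\Omega_0$, and $\Delta_2r=r\otimes r$ for each such path. The functional $e$ taking the coefficient of a given path is therefore idempotent. Hence $de=2e\,de$. Multiplying by $e$ gives $e\,de=0$, and so $de=0$. As this holds for all paths, $d\Omega_1=0$. Thus $\Omega_0=\mathrm H_0(\Omega)\simeq\Bbbk\cC$, and paths correspond bijectively to morphisms of $\cC$.
\end{proof}

\begin{remark}
The obstruction is the classical incompatibility of strict commutativity and associativity at the chain level. It also appears for tensor products of representations up to homotopy \cite{ACD}.
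\end{remark}

\section{Applications to schemes}\label{geometry}

Let $S$ be a separated scheme over $\Bbbk$, possibly singular, and let $\U$ be an affine open cover closed under finite intersections. We place no bound on the number of charts, so projective varieties of any dimension are included.

\paragraph{Commutative and Poisson deformations.}

\begin{corollary}
Regard $\mathcal O_S|_\U$ as a diagram of commutative algebras. The Maurer--Cartan elements of $\gs(\mathcal O_S|_\U)\otimes\mathfrak m$ up to gauge equivalence correspond bijectively to the flat deformations of $S$ over $B$ up to isomorphism. If $S$ is a Poisson scheme and $\cP$ is the Poisson operad, the same holds for flat Poisson deformations.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to compare deformations of $S$ with deformations of the diagram. A flat deformation of $S$ restricts to one of the diagram, since nilpotent thickenings of affine schemes are affine and flat $B$-modules are free.

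Conversely, let $(A'_U)$ be a deformation of the diagram. Idempotents lift uniquely, so the $A'_U$ and the maps between them are unital. For $V\subset U$, the morphism $\Spec A'_V\to(\Spec A'_U)|_V$ of flat $B$-schemes is an isomorphism modulo $\mathfrak m$, hence an isomorphism. The charts therefore glue, functoriality giving the cocycle condition. Poisson brackets extend uniquely to open subschemes, so they glue as well. The two constructions are mutually inverse on isomorphism classes.
\end{proof}

\paragraph{Coherent sheaves.}

Suppose that $S$ is Noetherian and $\U$ is finite. Lowen and Van den Bergh \cite[\S 7]{LV1} proved that the Hochschild complex of the Abelian category $\Coh(S)$ is isomorphic to $\CH^\bullet(\mathcal O_S|_\U)$ in the homotopy category of B$_\infty$ algebras. Together with Theorem \ref{comparison} this gives the following.

\begin{corollary}
The algebra $\gs^{\mathrm{tw}}(\mathcal O_S|_\U)$ defined by the recursion \textup{(\ref{formula})} is, up to the shift in grading, L$_\infty$ quasi-isomorphic to the Hochschild \textsc{dg} Lie algebra of $\Coh(S)$.
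\end{corollary}

\end{document}
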